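\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\Mod}{\operatorname{Mod-}\hskip -2pt}
\newcommand{\Gr}{\operatorname{Gr-}\hskip -2pt}
\newcommand{\Qgr}{\operatorname{Qgr-}\hskip -2pt}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prod}{{\textstyle\prod}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

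\title{Exactness of products on noncommutative projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14A22, 16S38, 18E10, 18G10}
\keywords{Grothendieck category, noncommutative projective scheme, exact products,
projective effacement, cohomological dimension}

\begin{document}

\begin{abstract}
Kanda proved that quasi-coherent sheaves on a divisorial noetherian scheme have exact products
only if the scheme is affine.  We solve the corresponding problem for the noncommutative
projective scheme $X = \Qgr A$ of a finitely generated connected graded algebra $A$.  With no further
hypothesis on $A$, we show that $X$ has exact products if and only if it has enough projectives.
If $A$ is right noetherian or a right Ore domain, this happens exactly when the Hilbert function of
$A$ is bounded.  Neither result assumes a $\chi$ condition.  For noetherian algebras with $\chi$ and
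finite cohomological dimension, we also determine which derived functors of the product vanish.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the failure of exactness of infinite products in noncommutative projective
geometry.  Products are exact in every module category, and more generally in every Grothendieck
category with enough projectives.  They are seldom exact in categories of sheaves.  Thus exactness
of products, which is Grothendieck's axiom (AB4*), may be viewed as a weak form of affineness, and
one would like to know how weak it really is.

For commutative schemes there is a good answer.  Kanda showed that if $Y$ is a divisorial noetherian
scheme, then $\Qcoh Y$ has exact products if and only if $Y$ is affine \cite[Theorem 1.1]{Ka1}.  In
particular, a projective scheme with exact products is finite.  For abstract categories the
situation is worse.  Cuadra and Simson asked whether a locally finitely presented Grothendieck
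category with enough flat objects has enough projectives \cite{CS}.  Martini, Parra, Saor\'in and
Virili proved that having enough flat objects is the same as having exact products in that setting,
and they answered the question negatively \cite{MPSV}.  More recently, Kanda constructed a Grothendieck
category with a noetherian generator and exact products which has no generating set of finitely
generated projectives \cite{Ka2}.

Let $k$ be a field, and let $A$ be a finitely generated connected $\mb{N}$-graded $k$-algebra.  The
\emph{noncommutative projective scheme} of $A$ is the quotient $X = \Qgr A$ of the category of graded
right $A$-modules by the torsion modules \cite{AZ}.  We consider two questions.  First, can $X$ have
exact products without having enough projectives?  Second, can $X$ have exact products when it ought
to have positive dimension?  Commutative arguments are of little help, since $X$ has no evident
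affine open cover.  Moreover, the finiteness theorems of Artin and Zhang for $X$ depend on the
$\chi$ conditions, and these fail for many noetherian algebras \cite{SZ}, \cite{KRS}.

Our first result answers the first question for all $A$.

\begin{theorem} (Theorem~\ref{thm:general}.)
\label{thm:main1}
Let $A$ be a finitely generated connected graded $k$-algebra and let $X = \Qgr A$.  The following
are equivalent:
\begin{enumerate}
\item Products are exact in $X$.
\item Countable products are exact in $X$.
\item $X$ has enough projectives.
\item $X \simeq \Gr B$ for some $\mb{Z}$-graded $k$-algebra $B$.
\end{enumerate}
\end{theorem}

\noindent
The closest earlier result that we know is in \cite{MPSV}: a locally finitely presented Grothendieck
category with exact products is generated by finitely generated projectives, provided that its finitely
presented objects form a Krull--Schmidt category.  We do not assume that $X$ is locally finitely
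presented, and the Krull--Schmidt property already fails when $A$ is a free algebra.  What we use
instead is that endomorphisms of finitely generated objects of $X$ are algebraic over $k$.
Exactness of products supplies projective effacements, by a theorem of Roos \cite[Theorem 1.3]{Roos}.
Two successive effacements produce an endomorphism, and a suitable polynomial in this endomorphism is an
idempotent with projective image.

The conditions of Theorem~\ref{thm:main1} can hold for large algebras.  Smith showed, for instance,
that $\Qgr A$ is a module category when $A$ is free \cite{Sm}.  Our second result says that this
cannot happen for the algebras usually regarded as geometric.  It is the noncommutative form of the
projective case of Kanda's theorem.

\begin{theorem} (Corollary~\ref{cor:noeth}.)
\label{thm:main2}
Let $A$ be a finitely generated connected graded $k$-algebra which is right noetherian or a right
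Ore domain, and let $X = \Qgr A$.  The following are equivalent:
\begin{enumerate}
\item Products are exact in $X$.
\item $X \simeq \Mod R$ for some ring $R$.
\item $X \simeq \Mod \Lambda$ for some finite-dimensional $k$-algebra $\Lambda$.
\item The sequence $\dim_k A_n$ is bounded.
\end{enumerate}
\end{theorem}

\noindent
In particular, products are not exact if such an algebra has GK-dimension greater than $1$.  For a
domain we obtain more: if $X$ has even one nonzero projective object, then either the Hilbert
function of $A$ is bounded or $A$ contains a noncommutative free algebra (Corollary~\ref{cor:domain}).

When products are not exact, the defect is measured by the right derived functors $R^i\Prod$.  Following
Roos \cite{Roos}, one says that (AB4*)-$n$ holds if these vanish for all $i > n$.  Positselski proved
that large classes of commutative schemes satisfy this axiom for some $n$ \cite{Pos}.  Our last
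result finds the least such $n$ for well-behaved noncommutative projective schemes.

\begin{theorem} (Theorem~\ref{thm:cd}.)
\label{thm:main3}
Let $A$ be an infinite-dimensional connected graded $k$-algebra which is left and right noetherian.
Suppose that $X = \Qgr A$ has finite cohomological dimension $d$ and that
$\dim_k \Ext_A^{d+1}(k,A) < \infty$.  Then $R^i\Prod \neq 0$ on $X$ if and only if $0 \leq i \leq d$.
\end{theorem}

\noindent
The condition on $\Ext$ is a single instance of $\chi$.  Thus for these algebras the cohomological
dimension depends only on the abelian category $X$, although it is defined using the structure sheaf.
Unlike the first two theorems, Theorem~\ref{thm:main3} is conditional.  We do not remove its
hypotheses, and we do not answer the question of Stafford and Van den Bergh whether every noetherian
connected graded algebra has finite cohomological dimension \cite[p.~194]{SV}.

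The paper is organized as follows.  Section~\ref{sec:prelim} collects the facts that we need about
$\Qgr A$.  In Section~\ref{sec:eff} we work in a general Grothendieck category and construct
projective objects from effacements.  We apply this to $\Qgr A$ in Section~\ref{sec:exact}, where
Theorems~\ref{thm:main1} and \ref{thm:main2} are proved.  Section~\ref{sec:derived} contains the
proof of Theorem~\ref{thm:main3}, and Section~\ref{sec:examples} gives examples.

\section{Preliminaries}
\label{sec:prelim}

We refer to \cite{Po} and \cite{St} for Grothendieck categories and their quotients, and to \cite{AZ}
for noncommutative projective schemes.

An object of a Grothendieck category is \emph{finitely generated} if, whenever it is the union of a
directed family of subobjects, it is equal to one of them.  The category is \emph{locally finitely
generated} if it has a set of finitely generated generators.  In that case the finitely generated
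objects are the quotients of finite direct sums of these generators, their isomorphism classes form a
set, and every object is the directed union of its finitely generated subobjects \cite[Section V.3]{St}.

Throughout, $A = \bigoplus_{n \geq 0} A_n$ is a $k$-algebra with $A_0 = k$, generated by finitely many
homogeneous elements of degree at most $g$.  Let $\Gr A$ be the category of $\mb{Z}$-graded right
modules and degree-preserving maps, with twists given by $M(j)_n = M_{n+j}$.  If $M$ is finitely
generated, then each $M_n$ is finite-dimensional and each $M_{\geq r}$ is finitely generated.  More precisely,
\begin{equation}
\label{eq:window}
M_{\geq r} = (M_r + M_{r+1} + \dots + M_{r+g-1})A \qquad \text{for } r \gg 0.
\end{equation}
A module is \emph{torsion} if each of its elements is killed by some $A_{\geq n}$.  A finitely
generated torsion module is finite-dimensional.  Since the right ideals $A_{\geq n}$ are finitely
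generated, the torsion modules form a localizing subcategory.  We write $\tau M$ for the largest
torsion submodule of $M$, and call $M$ \emph{torsionfree} if $\tau M = 0$.

The quotient category $X = \Qgr A$ is a Grothendieck category.  The quotient functor $\pi$ is exact
and has a right adjoint $\omega$ with $\pi\omega \cong 1_X$.  Put $\mc{O} = \pi A$.  The twists
$\mc{O}(j)$ generate $X$.  Every subobject of $\pi M$ has the form $\pi K$ for a graded submodule $K$ of $M$.
If $M$ is finitely generated and $N$ is torsionfree, the definition of the quotient category gives
\begin{equation}
\label{eq:hom}
\Hom_X(\pi M, \pi N) = \varinjlim_r \Hom_{\Gr A}(M_{\geq r}, N).
\end{equation}

\begin{lemma}
\label{lem:fg}
Let $X = \Qgr A$.
\begin{enumerate}
\item $X$ is locally finitely generated.  Its finitely generated objects are the objects $\pi M$ with
$M$ finitely generated and torsionfree.
\item For every $r$, each finitely generated object is a quotient of a finite direct sum of objects
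$\mc{O}(-j)$ with $j \geq r$.
\item The endomorphism ring of a finitely generated object is a directed union of finite-dimensional
$k$-subalgebras.  If the object is indecomposable, this ring is local.
\item Let $M$ and $N$ be finitely generated and torsionfree.  If there is an epimorphism
$\pi M \to \pi N$, then $\dim_k N_n \leq \dim_k M_n$ for $n \gg 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)  Suppose that $\mc{O}$ is the directed union of subobjects $N_\alpha$.  Let $K_\alpha$ be the
inverse image of $\omega N_\alpha$ under $A \to \omega\mc{O}$.  The $K_\alpha$ form a directed family of
right ideals with $\pi K_\alpha = N_\alpha$.  Then $A/\bigcup K_\alpha$ is torsion, so $\bigcup K_\alpha$
contains some $A_{\geq r}$.  As $A_{\geq r}$ is finitely generated, it lies in one $K_\alpha$, and
$N_\alpha = \mc{O}$.  Thus the generators $\mc{O}(j)$ are finitely generated.  The quotients of their
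finite direct sums are the objects $\pi M$ with $M$ finitely generated, and $\pi M \cong \pi(M/\tau M)$.

(2)  We have $\pi M \cong \pi M_{\geq r}$, and $M_{\geq r}$ is generated by finitely many elements of
degree at least $r$.

(3)  Let $M$ be finitely generated and torsionfree.  A degree-preserving map $M_{\geq r} \to M$ has image
in $M_{\geq r}$.  So \eqref{eq:hom} gives
\begin{equation}
\label{eq:end}
\End_X(\pi M) = \varinjlim_r \End_{\Gr A}(M_{\geq r}),
\end{equation}
a direct limit of finite-dimensional algebras along algebra homomorphisms.  If $\pi M$ is indecomposable,
the images of these algebras have no idempotents other than $0$ and $1$.  Then every endomorphism of
$\pi M$ is nilpotent or invertible, and so $\End_X(\pi M)$ is local.

(4)  The epimorphism is represented by a map $M_{\geq r} \to N$.  Its cokernel is finitely generated
and torsion, hence finite-dimensional.
\end{proof}

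By part (4), a finitely generated object $N = \pi M$, with $M$ finitely generated and torsionfree,
has a \emph{Hilbert function} $h_N(n) = \dim_k M_n$ which is well defined for $n \gg 0$.  It is additive
on direct sums, and $h_{N(j)}(n) = h_N(n+j)$.

We next describe the derived functors of the product.  By definition, $R^i\Prod_\alpha Y_\alpha$ is the
$i$th cohomology of the product of injective resolutions of the $Y_\alpha$.  Products indexed by a given
set are exact if and only if $R^1\Prod$ vanishes on the families indexed by that set.  Write
$H^i(Y) = \Ext^i_X(\mc{O}, Y)$ and $H^i_*(Y) = R^i\omega(Y)$.  By adjunction, $H^i_*(Y)$ is a graded right
$A$-module whose part of degree $j$ is $H^i(Y(j))$.

\begin{lemma}
\label{lem:derived}
For every family $\{Y_\alpha\}$ in $X = \Qgr A$ and every $i \geq 0$,
\begin{equation}
\label{eq:derived}
R^i\Prod_\alpha Y_\alpha \cong \pi\big( \Prod_\alpha H^i_*(Y_\alpha) \big),
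\end{equation}
where the product on the right is taken in $\Gr A$.  For fixed $n \geq 0$, the following are equivalent:
\begin{enumerate}
\item $R^i\Prod = 0$ on all families, for all $i > n$.
\item $R^{n+1}\Prod = 0$ on all countable families.
\item There is an integer $c$ such that $H^{n+1}_*(Y) A_{\geq c} = 0$ for all $Y \in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_\alpha$ be an injective resolution of $Y_\alpha$.  The right adjoint $\omega$ preserves products, so
$\prod I_\alpha \cong \pi\omega \prod I_\alpha \cong \pi \prod \omega I_\alpha$.  Since $\pi$ and products
in $\Gr A$ are exact, taking cohomology gives \eqref{eq:derived}.

Clearly $(1) \implies (2)$.  If (3) fails, then for each $c \geq 1$ there are an object $Y_c$ and a homogeneous
element $x_c \in H^{n+1}_*(Y_c)$ with $x_c A_{\geq c} \neq 0$.  After twisting $Y_c$, we may assume that $x_c$
has degree $0$.  Then $(x_c)$ is an element of $\prod_c H^{n+1}_*(Y_c)$ which is not torsion, so (2) fails
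by \eqref{eq:derived}.  Finally, assume (3).  For $i > n$, dimension shifting identifies $H^i_*(Y)$ with
$H^{n+1}_*(Y')$ for some $Y'$.  Hence $A_{\geq c}$ kills $\prod_\alpha H^i_*(Y_\alpha)$, and (1) follows.
\end{proof}

\section{Projective objects via effacements}
\label{sec:eff}

In this section $X$ is any locally finitely generated Grothendieck $k$-category.

\begin{definition}
A morphism $f: M \to N$ in $X$ is \emph{effacing} if it factors through every epimorphism $Y \to N$.
An effacing epimorphism is called a \emph{projective effacement} of $N$.
\end{definition}

\noindent
An object is projective if and only if its identity morphism is effacing.  The pullback argument in the
next lemma is the one used to lift morphisms to effacements in \cite[Section 3]{Rog}.

\begin{lemma}
\label{lem:ideal}
\begin{enumerate}
\item If $f: M \to N$ is effacing, then so is $vfu$ for all $u: M' \to M$ and $v: N \to N'$.
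\item If $e: M \to M$ is an effacing idempotent, then $\im e$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)  Let $Y \to N'$ be an epimorphism.  Its pullback $Y \times_{N'} N \to N$ is an epimorphism, so $f$
factors through it.  Hence $vf$, and with it $vfu$, factors through $Y \to N'$.

(2)  The identity of $\im e$ is the composite of the inclusion $\im e \to M$, the morphism $e$, and the
projection $M \to \im e$.  It is effacing by (1).
\end{proof}

The existence of effacements in the following result is due to Roos \cite[Theorem 1.3]{Roos}; a related
construction for locally noetherian categories is given in \cite[Section 4]{Rog}.  We include a proof,
because we need the source of the effacement to be finitely generated.

\begin{proposition}
\label{prop:efface}
Suppose that products are exact in $X$.  Then every finitely generated object $N$ has a projective
effacement $M \to N$ with $M$ finitely generated.
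\end{proposition}
\begin{proof}
Given any epimorphism $Y \to N$, the images of the finitely generated subobjects of $Y$ form a directed
family with union $N$.  So some finitely generated subobject of $Y$ maps onto $N$.

Let $\{p_\alpha: M_\alpha \to N\}$ be a set of representatives of the epimorphisms from finitely generated
objects to $N$.  By the previous paragraph, for each epimorphism $q$ onto $N$ there is some $p_\alpha$ which
factors through $q$.  By hypothesis, $\prod p_\alpha: \prod M_\alpha \to \prod N$ is an epimorphism.  Its
pullback along the diagonal $N \to \prod N$ is an epimorphism $W \to N$ which factors through every
$p_\alpha$, and is therefore effacing.  Now let $M$ be a finitely generated subobject of $W$ which maps
onto $N$.
\end{proof}

To pass from effacements to projective objects, we use a form of Fitting's lemma.

\begin{lemma}
\label{lem:fitting}
Let $\theta$ be an effacing endomorphism of $M$ which is algebraic over $k$.  Then there is an idempotent
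$e \in \End_X(M)$ with projective image such that, for all morphisms $p$ out of $M$ and $i$ into $M$,
\[
p\theta = p \implies pe = p \qquad \text{and} \qquad \theta i = i \implies ei = i.
\]
\end{lemma}
\begin{proof}
Choose a nonzero polynomial which vanishes at $\theta$ and is divisible by $t(t-1)$.  Write it as
$t^a \nu(t)$ with $\nu(0) \neq 0$, so that $a \geq 1$ and $\nu(1) = 0$.  By the Chinese remainder theorem,
there is $f \in k[t]$ with $f \equiv 0 \pmod{t^a}$ and $f \equiv 1 \pmod{\nu}$.  Then $t^a\nu$ divides
$f^2 - f$, so $e = f(\theta)$ is idempotent.  Since $f(0) = 0$, the morphism $e$ is a multiple of $\theta$.
By Lemma~\ref{lem:ideal} it is effacing, and its image is projective.  The two implications hold because
$f(1) = 1$.
\end{proof}

\begin{theorem}
\label{thm:abstract}
Let $X$ be a locally finitely generated Grothendieck $k$-category in which every endomorphism of a finitely
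generated object is algebraic over $k$.
\begin{enumerate}
\item If products are exact in $X$, then every finitely generated object is a quotient of a finitely generated
projective object.
\item If $X$ has a nonzero projective object, then it has a nonzero finitely generated projective object.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)  Let $N$ be finitely generated.  Applying Proposition~\ref{prop:efface} twice, we find projective
effacements $p: M \to N$ and $q: M' \to M$ with $M$ and $M'$ finitely generated.  Since $pq$ is an
epimorphism and $p$ is effacing, there is $u: M \to M'$ with $pqu = p$.  The endomorphism $\theta = qu$ of
$M$ is effacing because $q$ is, and $p\theta = p$.  Lemma~\ref{lem:fitting} gives an idempotent $e$ with
projective image such that $pe = p$.  Thus $p$ maps the finitely generated projective object $\im e$ onto $N$.

(2)  Let $P \neq 0$ be projective.  Then $P$ is a summand of a direct sum $F$ of finitely generated objects.
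The corresponding idempotent $\epsilon \in \End_X(F)$ factors through $P$, so it is effacing.  Let
$N \neq 0$ be a finitely generated subobject of $P$.  It lies in a finite subsum $M$ of $F$; write
$i: N \to M$ for the inclusion.  Let $\theta \in \End_X(M)$ be the composite of the inclusion $M \to F$, the
idempotent $\epsilon$, and the projection $F \to M$.  Then $\theta$ is effacing and $\theta i = i$.
Lemma~\ref{lem:fitting} gives an idempotent $e$ with projective image such that $ei = i$.  In particular,
$\im e \neq 0$.
\end{proof}

\section{Noncommutative projective schemes with exact products}
\label{sec:exact}

We return to $X = \Qgr A$.  By parts (1) and (3) of Lemma~\ref{lem:fg}, Theorem~\ref{thm:abstract}
applies to $X$.  We will also use the standard recognition theorem for module categories: a Grothendieck
category with a generating set $\mc{P}$ of finitely generated projective objects is equivalent to the
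category of right modules over the full subcategory on $\mc{P}$.

\begin{theorem}
\label{thm:general}
Let $A$ be a finitely generated connected graded $k$-algebra and let $X = \Qgr A$.  The following
are equivalent:
\begin{enumerate}
\item Products are exact in $X$.
\item Countable products are exact in $X$.
\item $X$ has enough projectives.
\item $X \simeq \Gr B$ for some $\mb{Z}$-graded $k$-algebra $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) is the case $n = 0$ of Lemma~\ref{lem:derived}.

Assume (1).  By Theorem~\ref{thm:abstract}(1), there is an epimorphism $P \to \mc{O}$ with $P$ finitely
generated and projective.  The twists $P(j)$ then form a generating set of finitely generated projective
objects.  So $X \simeq \Gr B$ for $B = \bigoplus_{j \in \mb{Z}} \Hom_X(P, P(j))$.  Thus $(1) \implies (4)$,
and $(4) \implies (3)$ is clear.

Assume (3), and let $q_\alpha: Y_\alpha \to N_\alpha$ be epimorphisms.  Choose an epimorphism
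$P \to \prod N_\alpha$ with $P$ projective.  Each of its components lifts along $q_\alpha$, so it factors
through $\prod q_\alpha$.  Hence $\prod q_\alpha$ is an epimorphism, and (1) holds.
\end{proof}

Now suppose that $\mc{O}$ is a finite direct sum of indecomposable objects.  In this case the twist functor
puts a strong restriction on projective objects.

\begin{proposition}
\label{prop:periodic}
Suppose that $\mc{O} = \mc{O}_1 \oplus \dots \oplus \mc{O}_m$ with each $\mc{O}_i$ indecomposable.  Then every
finitely generated projective object $P$ of $X$ is a finite direct sum of twists of the $\mc{O}_i$, and the
Hilbert function $h_P$ is bounded.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:fg}(2), for every $r$ the object $P$ is a summand of a finite direct sum of objects
$\mc{O}_i(-j)$ with $j \geq r$.  These objects have local endomorphism rings, by Lemma~\ref{lem:fg}(3).  By the
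Krull--Schmidt theorem \cite[Section 4]{Kr}, $P$ is isomorphic to the direct sum of some of them.  This proves
the first assertion.

For the second we may assume that $P$ is indecomposable.  Then for every $r$ we have $P \cong \mc{O}_i(-j)$
for some $i$ and some $j \geq r$.  As there are only finitely many indices $i$, one of them occurs with two
different values of $j$.  It follows that $P \cong P(s)$ for some $s > 0$.  Hence $h_P(n) = h_P(n+s)$ for
$n \gg 0$, and $h_P$ is bounded.
\end{proof}

\begin{theorem}
\label{thm:bounded}
Let $A$ be a finitely generated connected graded $k$-algebra and let $X = \Qgr A$.  The following
are equivalent:
\begin{enumerate}
\item Products are exact in $X$, and $\mc{O}$ is a finite direct sum of indecomposable objects.
\item The sequence $\dim_k (A/\tau A)_n$ is bounded.
\item $X \simeq \Mod \Lambda$ for some finite-dimensional $k$-algebra $\Lambda$.
\end{enumerate}
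\end{theorem}
\begin{proof}
Assume (1).  By Theorem~\ref{thm:abstract}(1), $\mc{O}$ is a quotient of a finitely generated projective
object $P$.  Then $h_{\mc{O}}(n) \leq h_P(n)$ for $n \gg 0$ by Lemma~\ref{lem:fg}(4), and $h_P$ is bounded by
Proposition~\ref{prop:periodic}.  So $(1) \implies (2)$.

Assume (3).  Then products are exact.  The finitely generated object $\mc{O}$ corresponds to a finitely generated
$\Lambda$-module, so it has finite length.  Thus $(3) \implies (1)$.

It remains to prove $(2) \implies (3)$.  Suppose that $\dim_k (A/\tau A)_n \leq b$ for all $n$.  A module which
is not torsion has an infinite-dimensional cyclic submodule.  So by \eqref{eq:window}, for all $r \gg 0$ it is
nonzero in one of the degrees $r, \dots, r+g-1$.  A chain of $\ell$ strict inclusions between subobjects of
$\mc{O}$ comes from a chain of submodules of $A/\tau A$ whose $\ell$ factors are not torsion.  Adding dimensions
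over $g$ large consecutive degrees gives $\ell \leq bg$.  Therefore every $\mc{O}(j)$ has length at most $bg$,
and the finitely generated objects of $X$ are the objects of finite length.

We claim that $X$ has only finitely many simple objects up to isomorphism.  Let $S$ be simple.  By
Lemma~\ref{lem:fg}(2), there are infinitely many $j$ for which $S$ is a quotient of $\mc{O}(-j)$.  For each such
$j$, the object $S(j)$ is one of the finitely many composition factors of $\mc{O}$.  Hence $S \cong S(s)$ for some
$s > 0$.  So each simple object has only finitely many twists up to isomorphism, and one of these is a composition
factor of $\mc{O}$.  This proves the claim.

Fix a simple object $S$.  Call an object of finite length \emph{$S$-local} if it has a unique maximal subobject,
and the quotient by that subobject is $S$.  An $S$-local object receives a morphism from some $\mc{O}(j)$ whose
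image is not in the maximal subobject.  Such a morphism is an epimorphism, so the object has length at most $bg$.
Choose an $S$-local object $P_S$ of maximal length, and let $q: Y \to P_S$ be any epimorphism.  Some subobject of
$Y$ of finite length maps onto $P_S$; let $Y'$ be a minimal one.  Every proper subobject of $Y'$ maps into the
maximal subobject of $P_S$, and so $Y'$ is $S$-local.  By the choice of $P_S$, the epimorphism $Y' \to P_S$ is an
isomorphism.  Thus $q$ splits, and $P_S$ is projective.

The finite direct sum $P = \bigoplus_S P_S$ is projective and maps onto every simple object.  By induction on
length it generates every object of finite length, so it is a generator of $X$.  Hence $X \simeq \Mod \Lambda$ for
$\Lambda = \End_X(P)$.  Write $P = \pi M$ with $M$ finitely generated and torsionfree.  Since $P$ is a quotient of a
finite direct sum of twists of $\mc{O}$, there is $b'$ with $\dim_k M_n \leq b'$ for all $n$.  By \eqref{eq:window},
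$\dim_k \End_{\Gr A}(M_{\geq r}) \leq g(b')^2$ for $r \gg 0$.  Now \eqref{eq:end} shows that
$\dim_k \Lambda \leq g(b')^2$.
\end{proof}

In the next result, the only consequence of the right Ore condition that we use is that any two nonzero graded
right ideals have nonzero intersection.

\begin{corollary}
\label{cor:noeth}
Let $A$ be a finitely generated connected graded $k$-algebra which is right noetherian or a right
Ore domain, and let $X = \Qgr A$.  The following are equivalent:
\begin{enumerate}
\item Products are exact in $X$.
\item $X \simeq \Mod R$ for some ring $R$.
\item $X \simeq \Mod \Lambda$ for some finite-dimensional $k$-algebra $\Lambda$.
\item The sequence $\dim_k A_n$ is bounded.
\end{enumerate}
\end{corollary}
\begin{proof}
If $A$ is right noetherian, then $\tau A$ is finite-dimensional, and the noetherian object $\mc{O}$ is a finite
direct sum of indecomposable objects.  If $A \neq k$ is a right Ore domain, then $\tau A = 0$.  In this case any two
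nonzero subobjects of $\mc{O}$ have nonzero intersection, so $\mc{O}$ is indecomposable.  In both cases
Theorem~\ref{thm:bounded} shows that (1), (3) and (4) are equivalent.  Finally, $(3) \implies (2) \implies (1)$ is clear.
\end{proof}

\begin{corollary}
\label{cor:domain}
Let $A$ be a finitely generated connected graded domain, and suppose that $\Qgr A$ has a nonzero projective object.
Then either $\dim_k A_n$ is bounded, or $A$ contains a free algebra on two homogeneous generators.
\end{corollary}
\begin{proof}
Suppose first that $xA \cap yA = 0$ for some nonzero homogeneous elements $x$ and $y$, necessarily of positive degree.
Then $x$ and $y$ generate a free algebra.  Indeed, in a nonzero homogeneous relation $xu + yv = 0$ of least degree,
both $u$ and $v$ would vanish in $A$, and one of them would be a nonzero relation of smaller degree.

Otherwise $\mc{O}$ is indecomposable, as in the previous proof.  By Theorem~\ref{thm:abstract}(2), there is a nonzero
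finitely generated projective object.  By Proposition~\ref{prop:periodic}, it is a direct sum of twists of $\mc{O}$
and has bounded Hilbert function.  Hence $\dim_k A_n$ is bounded.
\end{proof}

\section{Higher derived functors of the product}
\label{sec:derived}

The \emph{cohomological dimension} of $X = \Qgr A$ is
\[
\cd X = \sup \{ i \mid H^i(Y) \neq 0 \text{ for some } Y \in X \}.
\]
We use the following standard facts about a right noetherian algebra $A$; see \cite[Sections 2 and 7]{AZ}.  The functors
$H^i$ commute with direct limits.  For $M \in \Gr A$ and $i \geq 1$, we have $H^i_*(\pi M) \cong R^{i+1}\tau(M)$.  If
$I^\bullet$ is a minimal injective resolution of $M$, then $\tau I^i$ is a direct sum of twists of the injective hull $A^*$
of $k$, with $\dim_k \Ext^i_A(k,M)$ summands.  Here $\Ext_A$ is summed over all internal degrees, and
$N^* = \bigoplus_n \Hom_k(N_{-n},k)$ is the graded dual, which interchanges left and right modules.

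\begin{theorem}
\label{thm:cd}
Let $A$ be an infinite-dimensional connected graded $k$-algebra which is left and right noetherian, and let
$X = \Qgr A$.  Suppose that $\cd X = d < \infty$ and that $\dim_k \Ext_A^{d+1}(k,A) < \infty$.  Then
$R^i\Prod \neq 0$ on $X$ if and only if $0 \leq i \leq d$.
\end{theorem}
\begin{proof}
For $i > d$, the functor $R^i\Prod$ vanishes by \eqref{eq:derived}.  Also $R^0\Prod \neq 0$, since $X \neq 0$.  So we
may assume that $d \geq 1$.  By Lemma~\ref{lem:derived}, if $R^i\Prod = 0$ for some $1 \leq i \leq d$, then
$R^d\Prod = 0$ and some $A_{\geq c}$ kills $H = H^d_*(\mc{O})$.  We show that this is impossible.

First, $H$ is infinite-dimensional.  Since $H^d$ commutes with direct limits, there is a finitely generated object $Y$
with $H^d(Y) \neq 0$.  For every $r$, the object $Y$ is a quotient of a finite direct sum of objects $\mc{O}(-j)$ with
$j \geq r$.  The functor $H^d$ is right exact, so $H_{-j} = H^d(\mc{O}(-j)) \neq 0$ for some $j \geq r$.

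Second, $H \cong R^{d+1}\tau(A)$ is a subquotient of $\tau I^{d+1}$, where $I^\bullet$ is a minimal injective resolution of
$A$.  By hypothesis, $\tau I^{d+1}$ is a finite direct sum of twists of $A^*$.  So $H^*$ is a subquotient of a finitely
generated free left module.  As $A$ is left noetherian, $H^*$ is finitely generated.  If $HA_{\geq c} = 0$, then
$A_{\geq c}H^* = 0$ and $H^*$ is finite-dimensional, a contradiction.
\end{proof}

Recall that a right noetherian algebra $A$ satisfies $\chi$ if $\dim_k \Ext^i_A(k,M) < \infty$ for all $i$ and all
finitely generated graded modules $M$.

\begin{corollary}
\label{cor:invariant}
Let $A$ and $B$ be infinite-dimensional noetherian connected graded algebras which satisfy $\chi$ and have finite
cohomological dimension.  If $\Qgr A \simeq \Qgr B$ as abelian categories, then $\cd \Qgr A = \cd \Qgr B$.
\end{corollary}
\begin{proof}
Any equivalence is compatible with the functors $R^i\Prod$, so Theorem~\ref{thm:cd} applies.
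\end{proof}

\section{Examples}
\label{sec:examples}

We first show that the hypothesis on $A$ in Corollary~\ref{cor:noeth} cannot be dropped, even when $A$ has polynomial
growth.  We use the following observation.  If $q: Y \to \mc{O}$ is an epimorphism, then the pullback $Y' \to A$ of
$\omega q$ along $A \to \omega\mc{O}$ has torsion cokernel, so its image contains some $A_{\geq r}$.  If an inclusion
$A_{\geq s} \to A$ lifts to $Y'$, then applying $\pi$ shows that $q$ splits.

\begin{example}
Let $A = k\langle x_1, \dots, x_m \rangle$ be a free algebra with $m \geq 2$ and $\deg x_i = 1$.  Each
$A_{\geq r} \cong A(-r)^{m^r}$ is free, so the observation shows that $\mc{O}$ is projective.  Thus products are exact
in $\Qgr A$, in agreement with \cite{Sm}.  Since $\mc{O} \cong \mc{O}(-r)^{m^r}$ for all $r \geq 0$, the Krull--Schmidt
property fails.  This example realizes the second alternative in Corollary~\ref{cor:domain}.
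\end{example}

\begin{example}
Let $A = k\langle x, y \rangle/(yx)$ with $\deg x = \deg y = 1$, so that $\dim_k A_n = n+1$.  Then
\[
A_{\geq r+1} = x^{r+1}A \oplus \bigoplus_{i=0}^{r} x^i y^{r+1-i} A.
\]
The first summand is free, and the generator of each other summand has right annihilator $xA$.  Suppose that the image
of $Y' \to A$ contains $A_{\geq r}$.  If $u_i \in Y'$ lifts $x^iy^{r-i}$, then $u_iy$ lifts $x^iy^{r+1-i}$ and is killed
by $xA$.  So the inclusion $A_{\geq r+1} \to A$ lifts to $Y'$.  Hence $\mc{O}$ is projective and products are exact in
$\Qgr A$, although $A$ has GK-dimension $2$.
\end{example}

Next we turn to algebras for which products are not exact.

\begin{example}
Stafford and Zhang found noetherian connected graded domains of GK-dimension $2$ which fail $\chi_1$ \cite{SZ}.  The
na\"ive blowups of \cite{KRS} are noetherian domains of larger GK-dimension which fail $\chi_2$.  For all of these
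algebras, Corollary~\ref{cor:noeth} shows that products are not exact in $\Qgr A$, and Corollary~\ref{cor:domain} shows
that $\Qgr A$ has no nonzero projective object.  The same conclusions hold for every finitely generated connected graded
domain with $1 < \operatorname{GKdim} A < \infty$, whether or not it is noetherian.  Indeed, such a domain has unbounded
Hilbert function and contains no free algebra on two generators.
\end{example}

\begin{example}
Let $A$ be a noetherian Artin--Schelter regular algebra of global dimension $d+1 \geq 1$, such as a Sklyanin algebra.
Then $A$ satisfies $\chi$ and $\cd \Qgr A = d$ \cite[Theorem 8.1]{AZ}.  By Theorem~\ref{thm:cd}, the category $\Qgr A$
satisfies (AB4*)-$n$ if and only if $n \geq d$.  The theorem applies equally to a commutative homogeneous coordinate ring
of a projective scheme $Y$ of dimension $d$, and gives the same conclusion for $\Qcoh Y$.
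\end{example}

\begin{remark}
The derived functors of the product do not determine the cohomological dimension of an arbitrary right noetherian algebra.
Sierra constructs a right noetherian idealizer $R$ of infinite cohomological dimension for which $\Qgr R \simeq \Qcoh Y$
with $Y$ a projective variety \cite[Section 9]{Si}.  By the previous example, $R^i\Prod = 0$ on this category for all
$i > \dim Y$.  Sierra's algebra is not left noetherian.
\end{remark}

\end{document}
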